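# Exact Gain Margins for Delay Compensated Control of the Stefan Problem under Unknown Time-Varying Delay

Claude

*Autonomous unpublished manuscript*

**Summary.** This paper studies the one-phase Stefan problem whose actuator delay is an unknown measurable function with values in an interval $[a,b]$. The predictor feedback of Koga, Bresch-Pietri and Krstic is applied with a nominal delay in this interval. We find in closed form the largest gain for which the heat input stays nonnegative under every such delay, together with the exact restriction on the setpoint. Under these conditions the model remains valid, the closed loop is exponentially stable in the $H^1$ norm, and its worst-case decay rate is determined. For constant mismatch, we find the exact margins and prove that overestimating the delay is less harmful than underestimating it. Finally, a new compensator reaches every setpoint that a nonnegative input can reach robustly. Its rate is optimal among linear time-invariant controllers with nonnegative input, and within a factor $8/5$ of all causal ones.

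**Keywords:** Stefan problem, time-varying delay, predictor feedback, nonoscillation, state constraints

## 1 Introduction

### 1.1 Background

Melting and solidification govern processes such as steel casting, additive manufacturing and thermal storage. Their standard model is the Stefan problem, in which the heat flux at a free boundary drives the motion of that boundary. A controller has to position the interface while keeping the liquid above its melting temperature. The usual way to ensure the latter is to keep the heat input nonnegative.

Feedback laws were obtained from the enthalpy in [2] and by backstepping in [3]. Koga, Bresch-Pietri and Krstic [1] added an actuator delay. Their main theorem gives model validity and exponential stability when the delay is constant and known. Their second theorem treats a constant mismatch for an unspecified small gain. From simulations, they conjectured that underestimating the delay is more harmful than overestimating it. Later work covers sampled data [4], actuator dynamics [5], extremum seeking with a known delay [6], and second-order interface dynamics [7]. To our knowledge, [1] remains the strongest result on delay uncertainty for this system.

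For ODEs, sufficient conditions for robustness of predictor feedback to time-varying delay errors are given in [8, 9], and safety under prediction errors is studied in [10]. In terms of energy, the law of [1] is a Smith predictor for an integrator, as used for congestion control in [11].

Our proofs draw on nonoscillation theory. The role of real characteristic roots and the use of differential inequalities are classical [12, 13]. Testing a family of delays on one extremal equation is an idea that goes back to Myshkis; see [14]. The difficulty here is that the closed loop has delayed terms of both signs and equal size.

### 1.2 Results and contributions

This paper improves the results of [1] by:

- extending the main theorem to unknown delays that vary arbitrarily fast, with sharp conditions on the gain and the setpoint and with the exact decay rate (Theorem 1);
- finding the exact margins for constant mismatch, which proves the conjecture of [1] as an inequality between gain margins and shows that overestimation is not always safe (Theorem 2);
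- designing a compensator with the largest possible set of setpoints and the best rate among linear time-invariant laws with nonnegative input (Theorem 3).

### 1.3 Organization

Section 2 describes the plant, and Section 3 states the main theorem, which is proved in Sections 4–7. Section 8 treats constant mismatch and Section 9 the new compensator. Section 10 evaluates the margins on an example, and Section 11 concludes.

## 2 Description of the Physical Process

The liquid occupies $[0,s(t)]$, and $u=T-T_{\rm m}$ is its temperature above the melting point. With positive constants $\alpha,\beta,k$, the plant is

$$u_t=\alpha u_{xx}\quad(0<x<s(t)),\qquad -ku_x(0,t)=f(t),\qquad u(s(t),t)=0,\qquad \dot s=-\beta u_x(s(t),t),\tag{1}$$

with initial state $(u_0,s_0)$. The flux $f$ is the delayed value of the control $q$:

$$f(t)=q(t-h(t)).\tag{2}$$

Fix $0\le a\le b$. An *admissible delay* is any Borel function $h:[0,\infty)\to[a,b]$. Commands may thus be held, skipped or reordered, and the heat delivered may differ from the heat commanded. The following assumptions hold throughout.

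**Assumption 1.** $s_0>0$, $u_0\in H^1(0,s_0)$, and $0\le u_0(x)\le H(s_0-x)$ for some $H>0$.

**Assumption 2.** The past input $\phi=q|_{[-b,0)}$ is bounded, right-continuous and nonnegative.

We extend $u$ and $\phi$ by zero. The actuator is *at rest* if $\phi=0$. For $\kappa\ge0$, let $U_\kappa(t)=\int_0^{s(t)}u(x,t)\cos\kappa x\,dx$. Integrating (1) by parts gives

$$\dot U_\kappa=-\alpha\kappa^2U_\kappa+\frac{\alpha}{k}f-\frac{\alpha}{\beta}\dot s\cos\kappa s.\tag{3}$$

Since $f$ is only measurable, we take (3) as the weak form of (1). A *valid solution* is a global pair $(u,s)$ with the given initial values such that:

- $s$ is nondecreasing and locally absolutely continuous;
- $u$ is continuous, nonnegative, and zero for $x\ge s(t)$;
- (3) holds in integrated form for every $\kappa\geq0$.

Every global classical solution with $T\ge T_{\rm m}$ is valid.

Given a setpoint $s_r$, define the energy deficit $E$. By (3) with $\kappa=0$,

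$$E(t):=\frac k\beta(s_r-s(t))-\frac k\alpha\int_0^{s(t)}u\,dx,\qquad \dot E=-f.\tag{4}$$

For $\sigma>0$, put

$$\lambda=\frac{\alpha\pi^2}{4s_r^2},\qquad \vartheta_\sigma(t)=\begin{cases}e^{-\min\{\sigma,\lambda\}t},&\sigma\ne\lambda,\\(1+t)e^{-\lambda t},&\sigma=\lambda.\end{cases}\tag{5}$$

**Lemma 1.** *Let $f$ be Borel, with $0\le f(t)\le Fe^{-\sigma t}$ and $\int_0^\infty f=E(0)$. Then (1) has a unique valid solution. It satisfies $s\le s_r$ and*

$$\|u(t)\|_{H^1}+|s(t)-s_r|\le C\,(F+\|u_0\|_{H^1})\,\vartheta_\sigma(t),\tag{6}$$

*where $C$ depends only on $\alpha,\beta,k,s_r,\sigma$. If $E(0)>0$, then $\liminf_{t\to\infty}t^{-1}\ln\|u(t)\|_{L^2}\ge-\lambda$.*

The proof is in the Appendix.

## 3 Control Problem Statement

We say that *the objective is met* if the closed loop has a valid solution with $s(t)\to s_r$ and $\|u(t)\|_\infty\to0$. Stability is measured by

$$\Xi(t)=\|u(t)\|_{H^1}+|s(t)-s_r|+\sup_{[t-b,t]}|q|.$$

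The control law of [1], with gain $c>0$ and nominal delay $D>0$, is

$$q(t)=c\Big(E(t)-\int_{t-D}^tq(\theta)\,d\theta\Big),\qquad t\ge0.\tag{7}$$

The setpoint restriction of [1] is the inequality $q(0)>0$. Differentiating (7) gives

$$(L_hq)(t):=\dot q(t)+cq(t)-cq(t-D)+cq(t-h(t))=0.\tag{8}$$

This linear equation has a unique global solution, locally Lipschitz on $[0,\infty)$. Statements about the sign of $q$ refer to this solution.

Let $a\le D\le b$, and define

$$\chi_d(z)=c\,(1+e^{zd}-e^{zD})-z,\tag{9}$$

$$c^*=\sup\Big\{\frac{z}{1+e^{zb}-e^{zD}}\ :\ z>0,\ \ e^{zD}\le1+e^{za}\Big\}.\tag{10}$$

The function $\chi_a$ decreases strictly on $[0,\infty)$ and has one positive zero $\nu\le c$. Let $\mu$ be the smallest positive zero of $\chi_b$, when there is one. The supremum in (10) is attained unless $a=D=b$, in which case $c^*=\infty$. The constraint in (10) defines an interval starting at $0$, so the intermediate value theorem shows that

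$$c\le c^*\iff \mu\text{ exists and }e^{\mu D}\le1+e^{\mu a}.\tag{11}$$

For $0\le t\le b$, let $m(t)=\sup\{q(\theta):t-b\le\theta\le\min(t-a,0)\}$. This is the largest flux that commands issued up to time $0$ can produce at time $t$. When $\mu$ exists, set

$$P=q(0)+c\int_0^De^{\mu t}q(t-D)\,dt-c\int_0^be^{\mu t}m(t)\,dt.\tag{12}$$

The inequality $P\ge0$ is the new setpoint restriction. The setpoint enters it through $q(0)$.

**Theorem 1.** *Let $a\le D\le b$ and $q(0)>0$. For the closed loop (1), (2), (7), consider the statements*

- **(A)** *$c\le c^*$ and $P\ge0$;*
- **(B)** *$q\ge0$ for every admissible delay;*
- **(C)** *the objective is met for every admissible delay.*

*Then the following hold.*

*(i) (A) implies (B) and (C), with $s_0\le s(t)\le s_r$ and*

$$\Xi(t)\le C\,\Xi(0)\,\vartheta_\nu(t).\tag{13}$$

*Here $C$ is independent of $h$ and of the initial data. The rate is exact: for $h\equiv a$, $t^{-1}\ln\Xi(t)\to-\min\{\nu,\lambda\}$.*

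*(ii) (B) implies (A) if $D\le(a+b)/2$, or if the actuator is at rest, or if $c\le c^*$.*

*(iii) (C) implies (B) if $\nu\le\lambda$.*

**Remark 1.** For $a=D=b$ we have $c^*=\infty$, $\mu=\nu=c$ and $P=q(0)$. Part (i) is then Theorem 1 of [1], with the exact rate $\min\{c,\lambda\}$. The norm in [1] also contains the $H^1$ norm of the stored input. By (8), $|\dot q|\le2c\,\Xi$, so this term may be added to $\Xi$ whenever $q|_{[-b,0]}$ is continuous and belongs to $H^1$.

**Remark 2.** At rest, $P\ge0$ follows from $c\le c^*$; see (16). Also, $\nu\le\lambda$ holds for all small $s_r$. Hence, from rest, (C) holds for all initial states and setpoints with $E(0)>0$ *if and only if* $c\le c^*$.

Sections 4–7 contain the proof of Theorem 1.

## 4 Properties of the Input Dynamics

### 4.1 A conserved quantity

The next identity is the classical pairing with a solution of the adjoint equation [15].

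**Lemma 2.** *Let $z>0$ and $\chi_d(z)=0$. Suppose that $\dot q=-cq+cq(t-D)-cf$ for $t\ge t_0$, and that $f(t)=q(t-d)$ for $t\ge t_0+d$. Then*

$$I=e^{zt}q(t)+c\int_t^{t+D}e^{z\tau}q(\tau-D)\,d\tau-c\int_t^{t+d}e^{z\tau}f(\tau)\,d\tau\tag{14}$$

*is constant for $t\ge t_0$. If $f(\tau)=q(\tau-d)$ for all $\tau\ge t$, then, with $y(t)=e^{zt}q(t)$,*

$$I=y(t)-\int_0^\infty K(\theta)y(t-\theta)\,d\theta,\qquad K=ce^{zd}\mathbf 1_{[0,d]}-ce^{zD}\mathbf 1_{[0,D]}.\tag{15}$$

*The kernel $K$ has the sign of $d-D$, and $\int K=1+\chi_d'(z)$.*

*Proof.* The derivative of (14) is $-\chi_d(z)e^{zt}q(t)=0$. The other claims follow by substitution. ∎

### 4.2 Delays that nearly maximize the flux

Write $Mg(t)=\sup_{[t-b,t-a]}g$.

**Lemma 3.** *Let $g$ be right-continuous and locally bounded, and let $\varepsilon(t)>0$ be continuous. Some admissible delay satisfies*

$$g(t-h(t))\ge\max\{Mg(t)-\varepsilon(t),\ g(t-a)\},$$

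*with $h(t)$ depending on $g$ only through its values on $[t-b,t-a]$.*

*Proof.* Take a dense sequence $h_1=a,h_2,\dots$ in $[a,b]$. By right-continuity, $Mg(t)=\sup_jg(t-h_j)$. Let $h(t)$ be the first $h_j$ with $g(t-h_j)\ge Mg(t)-\varepsilon(t)$. ∎

## 5 Physical Constraints

In this section $c\le c^*$. A *datum* is a bounded, right-continuous, nonnegative function on $[-b,0]$. The quantities $m$ and $P$ are defined for any datum. The *unit datum* equals $1$ at the origin and $0$ elsewhere. It has $m=\mathbf 1_{[a,b]}$, so $\chi_b(\mu)=0$ gives

$$P=1-c\int_a^be^{\mu t}dt=\frac c\mu\,(1+e^{\mu a}-e^{\mu D}).\tag{16}$$

This is nonnegative by (11).

We first construct one function that is a subsolution for all delays. Given a datum, let $Z$ continue it according to

$$\dot Z=-cZ+cZ(t-D)-c\bar f,\qquad \bar f(t)=\begin{cases}m(t),&0\le t<b,\\ Z(t-b),&t\ge b.\end{cases}\tag{17}$$

**Lemma 4.** *If $P\ge0$, then $Z$ is nonnegative and nonincreasing on $[0,\infty)$. Moreover, $Z(t-d)\le\bar f(t)$ for all $t\ge0$ and $d\in[a,b]$. In particular, $L_hZ\le0$ for every admissible $h$.*

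*Proof.* Suppose that $Z$ is nonincreasing on $[0,\tau]$, and let $t-d\le\tau$. We claim that $Z(t-d)\le\bar f(t)$. There are three cases.

- If $t\ge b$, the claim follows from $0\le t-b\le t-d$.
- If $t<b$ and $t\le d$, it follows from the definition of $m$.
- If $d<t<b$, then $Z(t-d)\le Z(0)\le m(t)$.

Let $t_1=\inf\{t\ge0:Z(t)<0\}$. If $Z$ is nonincreasing on $[0,\tau]$, the claim with $d=D$ gives $\dot Z\le-cZ\le0$ on $[0,\min(\tau+D,t_1)]$. By induction from $\tau=0$, $Z$ is nonincreasing up to $t_1$.

Assume $t_1<\infty$. Then $Z(t_1)=0$, and (14) with $d=b$ and $z=\mu$ yields

$$0=P+c\int_{t_1}^{t_1+D}e^{\mu t}\big(\bar f(t)-Z(t-D)\big)dt+c\int_{t_1+D}^{t_1+b}e^{\mu t}\bar f(t)\,dt.$$

Both integrands and $P$ are nonnegative, so the integrands vanish almost everywhere. The continuation of $Z$ by zero after $t_1$ therefore solves (17). By uniqueness it equals $Z$, which contradicts the definition of $t_1$. Thus $t_1=\infty$, and the claim holds for all $t$. ∎

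**Lemma 5.** *Let $w$ be locally Lipschitz on $[0,\infty)$, and let $w|_{[-b,0]}$ be a datum with $P\ge0$. If $L_hw\ge0$ for some admissible $h$, then $w\ge0$.*

*Proof.* Let $Z$ solve (17) with the datum of $w$. Then $w-Z$ vanishes on $[-b,0]$, and $g:=L_h(w-Z)\ge0$.

Let $(Z_0,\bar f_0)$ solve (17) with the unit datum, with $Z_0=0$ on $(-\infty,0)$. By (16) and Lemma 4, the kernel

$$R(t,\theta)=c\big(\bar f_0(\theta)-Z_0(\theta-h(t))\big)$$

is bounded and nonnegative. By successive approximation, the Volterra equation

$$\rho(t)=g(t)+\int_0^tR(t,t-\tau)\rho(\tau)\,d\tau$$

has a locally bounded solution $\rho\ge0$. Put $v(t)=\int_0^tZ_0(t-\tau)\rho(\tau)\,d\tau$ for $t\geq0$, and $v=0$ for $t<0$. Using (17),

$$L_hv(t)=\rho(t)-\int_0^tR(t,t-\tau)\rho(\tau)\,d\tau=g(t).$$

By uniqueness, $w-Z=v\ge0$. Hence $w\ge Z\ge0$. ∎

Taking $w=q$ shows that (A) implies (B).

## 6 Stability Analysis

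Assume (A).

### 6.1 Decay of the input

We show that

$$0\le q(t)\le C\,Q\,e^{-\nu t},\qquad Q=\sup_{[-b,0]}q.\tag{18}$$

If $a=b$, then $q(t)=q(0)e^{-ct}$. Let $a<b$. Then $\chi_b>\chi_a\ge0$ on $(0,\nu]$, so $\mu>\nu$. The datum $\psi(\theta)=e^{-\nu\theta}$ has $m(t)=e^{-\nu(t-b)}$, and (12) gives

$$P(\psi)=\frac{\chi_b(\nu)-\chi_b(\mu)}{\mu-\nu}>0.$$

The functional $P$ is Lipschitz in the supremum norm. Hence, for some $C\ge1$ depending only on $a,b,c,D$, the function $w(t)=e^{-\nu t}-q(t)/(CQ)$ restricts to a datum with $P\ge0$. Moreover,

$$L_hw(t)=e^{-\nu t}\chi_{h(t)}(\nu)\ge e^{-\nu t}\chi_a(\nu)=0.$$

Lemma 5 gives $w\geq0$, which is (18).

### 6.2 Decay of the full state

By (8), the function $\tilde E(t)=q(t)/c+\int_{t-D}^tq$ has derivative $-f$, and $\tilde E(0)=E(0)$. It tends to zero by (18), so $\int_0^\infty f=E(0)$. Lemma 1 provides a valid solution with this flux. By (4) it has $E=\tilde E$, so it solves the closed loop. Estimates (6) and (18) give (13) and (C).

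Now let $h\equiv a$, and apply (15) with $d=a$ and $z=\nu$. Since $K\le0$,

$$0<q(0)\le I\le\Big(1+\int|K|\Big)e^{\nu t}\,\Xi(t).$$

Together with the last assertion of Lemma 1, this shows that the rate is exact. Part (i) is proved.

## 7 Necessity of the Conditions

### 7.1 Proof of part (ii)

Assume (B).

*Step 1: $\mu$ exists.* Otherwise $b>D$ and $\chi_b>0$ on the whole real line. Take $h\equiv b$ and put $\hat q(z)=\int_0^\infty e^{zt}q(t)\,dt$. For $\operatorname{Re}z$ sufficiently negative, (8) gives

$$\chi_b(z)\hat q(z)=q(0)+c\int_0^De^{zt}\phi(t-D)\,dt-c\int_0^be^{zt}\phi(t-b)\,dt.$$

Landau's theorem states that a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point [16, Ch. II]. Hence $\hat q(z)$ is finite and the identity holds for all real $z$. As $z\to+\infty$, the right side is at most $Ce^{zD}$, while $\chi_b(z)\sim ce^{zb}$. So $\hat q(z)\to0$. This is impossible, since $\hat q$ is positive and increasing.

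*Step 2: $P\ge0$.* Suppose $P<0$. On $[0,b)$ we have $m=\max\{M\phi,\ q(0)\mathbf 1_{[a,b]}\}$. Choose $h(t)=t$ where the second term is larger, and elsewhere on $[0,b)$ use Lemma 3 with $g=\phi$. Set $h=b$ afterwards.

Since $q\ge0$, we get $f\ge m-\varepsilon$ on $[0,b)$. For small $\varepsilon$, the constant (14) with $d=b$ and $z=\mu$ is therefore negative. In (15) we have $K\ge0$. Also $\int K\le1$, because $\chi_b'\le0$ at the first positive zero. Integrating (15) over $[b,\tau]$ gives

$$\int_b^\tau y\le I\,(\tau-b)+\int_0^\tau y,$$

which fails for large $\tau$.

*Step 3: $c\le c^*$.* At rest, this follows from Step 2, (16) and (11).

Now let $D\le(a+b)/2$. We may assume $D<b$, since otherwise $c^*=\infty$. Let $z$ maximize $z/(1+e^{zb}-e^{zD})$ over all $z>0$. By Step 1 the maximum is at least $c$, so it suffices to show that $z$ satisfies the constraint in (10).

Put $p=zD$ and $\eta=z(D-a)\le z(b-D)$. Stationarity at $z$ reads

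$$1=\int_{zD}^{zb}te^t\,dt\ge pe^p(e^\eta-1)=pe^\eta\cdot e^p(1-e^{-\eta}).$$

If the constraint failed, then $e^p(1-e^{-\eta})>1$, and hence $p>-\ln(1-e^{-\eta})>e^{-\eta}$. Both factors on the right would exceed $1$, a contradiction. ∎

### 7.2 Proof of part (iii)

If the objective is met, then $s\le s_r$. For $0<z\le\lambda$ and $\kappa=\sqrt{z/\alpha}$, we have $\cos\kappa x\ge0$ on $[0,s_r]$. Thus (3) gives

$$0\le e^{zt}U_\kappa(t)\le U_\kappa(0)+\frac\alpha k\int_0^te^{z\tau}f(\tau)\,d\tau.\tag{19}$$

Suppose that $q(t_0)<0$ for some admissible delay. Change this delay to $D$ on $[t_0,t_0+D)$ and to $a$ afterwards. Then $q(t)=q(t_0)e^{-c(t-t_0)}<0$ on $[t_0,t_0+D]$. Hence (15), with $d=a$ and $z=\nu$, holds for $t\ge t_0+D$ with $I<0$. For $Y(t)=\int_{t_0}^ty$, integration gives

$$Y(t)+\int_0^D|K(\theta)|\,Y(t-\theta)\,d\theta=It+\text{const}.$$

So $Y$ is unbounded below, and so is $\int_0^te^{\nu\tau}f(\tau)\,d\tau$. This contradicts (19) with $z=\nu$, and Theorem 1 is proved. ∎

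## 8 Robustness to Constant Delay Mismatch

We turn to the setting of Theorem 2 of [1], where $h\equiv d>0$ and $d\ne D$. Take $b=\max\{d,D\}$ in Assumption 2 and in $\Xi$. In this section, $\mu$ is the smallest positive zero of $\chi_d$. The fundamental solution of $\dot X=-cX-cX(t-d)$ is

$$X(t)=\sum_{0\le n\le t/d}\frac{(-c)^n}{n!}(t-nd)^ne^{-c(t-nd)}.$$

Define

$$\bar c(D,d)=\begin{cases}\displaystyle\max_{z>0}\ \frac{z}{1+e^{zd}-e^{zD}},&D<d,\\[3mm] \max\{c>0:\ X\ge0\text{ on }[0,D]\},&D>d.\end{cases}\tag{20}$$

For $d<D\le2d$, the margin $\bar c$ is the root of $c(D-d)e^{cd}=1$.

**Theorem 2.** *Let $q(0)>0$.*

*(i) If $D<d$, then $q\ge0$ if and only if $c\le\bar c$ and*

$$q(0)+c\int_0^De^{\mu t}\phi(t-D)\,dt\ \ge\ c\int_0^de^{\mu t}\phi(t-d)\,dt.\tag{21}$$

*(ii) If $D>d$ and $c\le\bar c$, then $q\ge0$ if and only if $q\ge0$ on $[0,D]$.*

*(iii) Whenever $q\ge0$, the objective is met, and $\Xi(t)\le C_\sigma\Xi(0)e^{-\sigma t}$ for every $\sigma<\min\{\mu,\lambda\}$.*

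*(iv) From rest, $q\ge0$ if and only if $c\le\bar c$. If $c>\bar c$, $\phi=0$ and $u_0=0$, the objective fails for all sufficiently small $s_r$.*

*(v) For $0<\Delta<d$, we have $\bar c(d-\Delta,d)<\bar c(d+\Delta,d)<\infty$.*

A condition on the past input beyond $q(0)>0$ is needed for $q\ge0$, even at small gain. Indeed, as $c\to0$, $q(t)/c$ tends to $E(0)-\int_{-d}^{t-d}\phi-\int_{t-D}^t\phi$. This limit can be positive at $t=0$ and negative later.

### 8.1 Underestimated delay

Let $D<d$. The zero $\mu$ exists exactly when $c\le\bar c$, and (21) says that $I\ge0$. In that case (15) is a Volterra equation for $y$ with nonnegative kernel and forcing, so $y\ge0$. Conversely, Steps 1 and 2 of Section 7.1 apply with $h\equiv d=b$ and with $I$ in place of $P$. This proves (i).

Since $\int K\le1$, we have $\int K(\theta)e^{-\varepsilon\theta}d\theta<1$ for every $\varepsilon>0$. By (15), $e^{-\varepsilon t}y(t)\le C_\varepsilon\Xi(0)$. Part (iii) follows as in Section 6.2.

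### 8.2 Overestimated delay

Let $D>d$. We first check that the gains with $X\ge0$ on $[0,D]$ form an interval. The function $Y_p=e^{ct}X$ solves $\dot Y_p=-pY_p(t-d)$ with $p=ce^{cd}$. For $p'<p$,

$$Y_{p'}(t)=Y_p(t)+(p-p')\int_0^tY_p(t-\tau)Y_{p'}(\tau-d)\,d\tau.$$

By steps of length $d$, nonnegativity on $[0,D]$ passes from $Y_p$ to $Y_{p'}$. The set of such gains is closed in $(0,\infty)$ and contains all small gains. It is bounded because $Y_p(t)=1-p(t-d)$ on $[d,2d]$. So it equals $(0,\bar c]$.

For $c\le\bar c$, the function $X$ is nonnegative, and hence nonincreasing, on $[0,D]$. Variation of constants in (8) from time $t\ge0$ gives

$$q(t+D)=X(D)q(t)+c\int_0^DX(\theta)q(t-\theta)\,d\theta-c\int_0^dX(\theta+D-d)q(t-\theta)\,d\theta.$$

The combined kernel is nonnegative, so (ii) follows by steps of length $D$.

If $q\ge0$, then (15) with $K\le0$ gives $y\le I$. Part (iii) follows as in Section 6.2.

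### 8.3 Sharpness and comparison of the margins

At rest, (21) is automatic, and for $D>d$ we have $q=q(0)X$ on $[0,D]$. This gives the first claim of (iv).

For the second claim, write $q=E(0)q_1$, where $q_1$ depends only on $c,d,D$. Choose $t_0>0$ with $q_1(t_0)<0$, and put $t=t_0+d$. If the objective is met, (19) gives

$$\lambda\int_0^te^{-\lambda(t-\tau)}q_1(\tau-d)\,d\tau\ge0.$$

As $s_r\to0$, we have $\lambda\to\infty$ and the left side tends to $q_1(t_0)<0$. This proves (iv).

For (v), take $D=d-\Delta$ and $c=\bar c(d-\Delta,d)$. Put $r=\mu/c>1$, $A=e^{c(d-\Delta)}\ge1$ and $x=e^{cd}-A$. The equation $\chi_d(\mu)=0$ and convexity give

$$r=1+(A+x)^r-A^r\ge(1+x)^r.$$

Hence $1+x\le r^{1/r}\le e^{1/e}<3/2$, and

$$e^{c(d+\Delta)}-e^{cd}=x\,(1+x/A)<\tfrac34.$$

So $c$ is strictly below the value $c^*$ for $a=d$ and $D=b=d+\Delta$. By Theorem 1(i) and part (iv), that value is at most $\bar c(d+\Delta,d)$. ∎

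## 9 Rate-Optimal Delay Compensation

We return to time-varying delays and now allow other controllers. Let $\Delta=b-a>0$, and define $\nu^*,\bar\nu>0$ by

$$e^{\nu^*a}\,(1-e^{-\nu^*\Delta})=e^{-1},\qquad e^{\bar\nu b}=1+e^{\bar\nu a}.\tag{22}$$

The first equation forces $\nu^*\Delta<1$, so $\ell=1/\nu^*-\Delta$ is positive. Let $B(t)=\int_t^\infty M\phi$, which is the largest amount of heat that the past input can still deliver. With $\Lambda(t)=0$ for $t<0$, the new control law is

$$\Lambda(t)=\nu^*\Big(E(t)-B(t)+\int_{t-b-\ell}^{t-a}\Lambda(\theta)\,d\theta\Big),\qquad q(t)=\Lambda(t)-\Lambda(t-\ell).\tag{23}$$

A controller is *causal* if two delays that agree on $[0,t)$ produce the same input on $[0,t]$. It is *linear time-invariant* (LTI) if, from rest, $q=\mathcal C*E$ for a locally finite signed measure $\mathcal C$ on $[0,\infty)$, with $E=0$ for $t<0$. Both (7) and (23) are LTI. A controller *has rate $\sigma$* if, for every admissible delay, $q\ge0$, the solution is valid, and $\Xi(t)=O(e^{-\sigma t})$.

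**Theorem 3.**

*(i) Some causal controller meets the objective with $q\ge0$ for every admissible delay if and only if $E(0)\ge B(0)$. In that case (23) does so, and $\Xi(t)\le C\,\Xi(0)\,\vartheta_{\nu^*}(t)$.*

*(ii) Let $\phi=0$ and $E(0)>0$. If an LTI controller has rate $\sigma$, then $\sigma\le\min\{\nu^*,\lambda\}$.*

*(iii) For the same data, if any causal controller has rate $\sigma$, then $\sigma\le\min\{\bar\nu,\lambda\}$. Moreover, $\bar\nu\le\frac85\nu^*$.*

### 9.1 Proof of part (i)

If the objective is met with $q\ge0$, then $E(0)=\int_0^\infty f\ge\int_0^b\phi(t-h(t))\,dt$. Lemma 3 gives $E(0)\ge B(0)$.

Conversely, let $E(0)\ge B(0)$, so that $q(0)=\Lambda(0)\ge0$. On $[-b,\infty)$ we have $q=\phi+\Lambda-\Lambda(\cdot-\ell)$. Differentiating (23) and writing $h=h(t)$,

$$\frac{\dot\Lambda(t)}{\nu^*}=[M\phi(t)-\phi(t-h)]+[\Lambda(t-a)-\Lambda(t-h)]+[\Lambda(t-h-\ell)-\Lambda(t-b-\ell)].$$

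Let $\rho=\dot\Lambda$ for $t>0$ and $\rho=0$ otherwise. Then

$$\rho(t)=g(t)+\nu^*\int_{J(t)}\rho(t-\theta)\,d\theta,\qquad J(t)=[a,h]\cup[h+\ell,b+\ell].$$

Here $g$ collects the first bracket and the jump of $\Lambda$ at $0$. It satisfies $0\le g\le C\,\Xi(0)$ and vanishes for $t\ge b+\ell$. Hence $\rho\ge0$, and so $q\ge0$.

The set $J(t)\subset[a,b+\ell]$ has measure $\Delta$. Therefore

$$\nu^*\int_{J(t)}e^{\nu^*\theta}d\theta\le e^{\nu^*(b+\ell)}(1-e^{-\nu^*\Delta})=e^{1+\nu^*a}(1-e^{-\nu^*\Delta})=1.$$

By Gronwall's inequality, $S:=\sup_{[0,b+\ell]}e^{\nu^*t}\rho(t)\le C\,\Xi(0)$. The last display shows that $(e^{\nu^*t}\rho-S)_+$ satisfies a homogeneous Volterra inequality, so it vanishes. Thus $q(t)\le C\,\Xi(0)e^{-\nu^*t}$, and

$$E(t)-B(t)=\int_a^{b+\ell}\big(\Lambda(t)-\Lambda(t-\theta)\big)\,d\theta\to0.$$

Lemma 1 concludes the proof as in Section 6.2. ∎

### 9.2 Proof of part (ii)

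The bound $\sigma\le\lambda$, here and in (iii), follows from Lemma 1. The rest of the argument concerns only the linear equation for $E$, so we normalize $E(0)=1$. We may assume $a>0$, because shrinking $[a,b]$ preserves the rate and $\nu^*$ is continuous in $a$.

Fix $0<z<\sigma$ and $\varepsilon>0$. Applying Lemma 3 in steps of length $a$, we construct a delay whose response $(q,E,f)$ satisfies

$$f\ge Mq-\varepsilon e^{-(z+1)t},\qquad R:=f-q(\cdot-a)\ge0.$$

Since $\int f=1$, we have $1\le\int Mq<\infty$.

Let $\rho=\delta_0+R+R*R+\cdots$, where $\delta_0$ is the Dirac mass. In the sense of distributions,

$$(E*\rho)'=(\delta_0-f)*\rho=\delta_0-(q*\rho)(\cdot-a),\qquad q*\rho=\mathcal C*(E*\rho).$$

So $E*\rho$ is the deficit for $h\equiv a$, and $\int e^{zt}(E*\rho)\,dt<\infty$. Since $E$ and $R$ are nonnegative, the resulting geometric series converges, which means $\int e^{zt}R\,dt<1$. Consequently,

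$$\int_0^\infty e^{zt}\big(Mq(t)-q(t-a)\big)\,dt\le1+\varepsilon.\tag{24}$$

We bound the left side from below using level sets. For $\eta>0$, let $A=\{q>\eta\}$, so that $\{Mq>\eta\}=A+[a,b]$. Each component of this set is a bounded interval with endpoints $t_1\ge a$ and $t_2\ge t_1+\Delta$.

The interval $(t_2-\Delta,t_2)$ does not meet $A+a$, since otherwise the component would extend beyond $t_2$. Using $e^x\ge ex$,

$$\int_{t_2-\Delta}^{t_2}e^{zt}dt=\frac{e^{zt_2}}{z}(1-e^{-z\Delta})\ge e^{1+za}(1-e^{-z\Delta})\,(t_2-t_1).$$

Sum over the components and integrate in $\eta$. The left side of (24) is then at least $e^{1+za}(1-e^{-z\Delta})\int Mq$. Letting $\varepsilon\to0$ gives $z\le\nu^*$. ∎

### 9.3 Proof of part (iii)

Let $(q,E)$ be the response to $h\equiv a$. For $t\ge a$, switch the delay to $b$ at time $t+\Delta$. By causality, over the next $b$ units of time the plant receives the heat $\int_{t-a}^{t+\Delta}q=E(t)-E(t+b)$. The deficit must stay nonnegative, so

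$$E(t)\le E(t+\Delta)+E(t+b).$$

The number $S=\sup_{t\ge a}e^{\sigma t}E(t)$ is finite and positive, and it satisfies $S\le(e^{-\sigma\Delta}+e^{-\sigma b})S$. Thus $\sigma\le\bar\nu$.

Finally, put $x=\bar\nu\Delta$ and $r=5/8$. Jensen's inequality gives $\int_0^1e^{rxt}dt\le(\int_0^1e^{xt}dt)^r$. Since $e^{\bar\nu a}=1/(e^x-1)$,

$$e^{r\bar\nu a}(1-e^{-rx})=\frac{1-e^{-rx}}{(e^x-1)^r}\le rx^{1-r}e^{-rx}\le\frac58\Big(\frac3{5e}\Big)^{3/8}<0.36<e^{-1}.$$

By (22), $r\bar\nu\le\nu^*$. ∎

## 10 Numerical Example

We evaluate the formulas for the zinc strip of [1], where $s_r=0.15$ m and $\lambda\approx0.0050\ \mathrm s^{-1}$.

| Actual delay | Nominal delay $D$ | Largest gain |
|---|---|---|
| 60 s | 30 s | $\bar c\approx0.0081\ \mathrm s^{-1}$ |
| 60 s | 90 s | $\bar c\approx0.0142\ \mathrm s^{-1}$ |
| arbitrary in $[30,90]$ s | 60 s | $c^*\approx0.0064\ \mathrm s^{-1}$ |

In the last row, $c=c^*$ gives $\nu\approx0.0051\ \mathrm s^{-1}>\lambda$. From rest, the law (7) thus tolerates arbitrary delay variations of $\pm50\%$ and still attains the best rate of any nonnegative input.

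The simulations in [1] report a positive input for $c=0.01$ in the first row and for $c=0.1$ in the second. The exact input changes sign in both cases. For the first, this follows from Theorem 2(i). For the second, solving (8) with constant past input $\phi$ gives

$$q(70)=(1-e^{-1})\phi-(e^{-1}-e^{-7})\,q(0).$$

This is negative for the data of [1], where $\phi=500$ and $q(0)\approx3\times10^6$.

## 11 Conclusions

The delay compensated controller of [1] stabilizes the Stefan problem under an unknown delay that varies arbitrarily fast. We obtained its exact gain margin, setpoint restriction and decay rate, compared the two signs of a constant mismatch, and found the fastest LTI compensator with nonnegative input.

Three questions remain open. When $\nu>\lambda$, heat stored in the liquid may absorb a small negative flux, and we do not characterize validity for each individual initial state. When $D>(a+b)/2$, particular nonzero past inputs may tolerate a gain above $c^*$. When $\nu^*<\lambda$, the best rate of nonlinear controllers is determined here only within the factor $8/5$.

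## Appendix: Proof of Lemma 1

**Step 1: regular data.** Let $u_0\in C^1$ and let $f$ be piecewise continuous. For such nonnegative data, (1) has a unique global classical solution, with $u\ge0$ and $\dot s\ge0$ ([17]; see also [4, Lemma 1]). By (4),

$$\frac k\beta(s_r-s(t))=\int_t^\infty f+\frac k\alpha\int_0^{s(t)}u\,dx\ge0.\tag{A1}$$

Let $G$ be the heat kernel and $\mathcal S$ the heat semigroup on $(0,s_r)$, with a Neumann condition at $0$ and a Dirichlet condition at $s_r$. The eigenfunctions are $\cos\kappa_nx$ with $\kappa_n=(n+\frac12)\pi/s_r$. Equation (3) for these $\kappa_n$ gives

$$u(t)=\mathcal S(t-t_0)u(t_0)+\int_{t_0}^t\Big[\frac\alpha kf(\tau)G(t-\tau,\cdot,0)-\frac\alpha\beta\dot s(\tau)G(t-\tau,\cdot,s(\tau))\Big]d\tau.\tag{A2}$$

The kernel is nonnegative, and the eigenfunction expansion yields

$$G(t,x,y)\le C(1+t^{-1/2})e^{-\lambda t},\qquad\|G_x(t,\cdot,y)\|_{L^2}\le Ct^{-3/4},\qquad\|\mathcal S(t)u_0\|_{H^1}\le e^{-\lambda t}\|u_0\|_{H^1}.$$

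Put $N=F+\|u_0\|_{H^1}$. Dropping the nonpositive term in (A2), we obtain $\|u(t)\|_\infty\le CN\vartheta_\sigma(t)$.

**Step 2: interface speed and the $H^1$ bound.** Fix $t_0<t$, and suppose that $u(x,t_0)\le A(s(t)-x)^\gamma$ on $(0,s(t_0))$, with $\gamma\in\{0,\frac12,1\}$. Let $V$ solve $V_\tau=\alpha V_{\xi\xi}$ on $\xi>0$, with $V(0,\tau)=0$ and $V(\xi,0)=\xi^\gamma$. Then $V\ge0$ and $V_\xi\ge0$, and scaling gives $V_\xi(0,\tau)=C_\gamma\tau^{(\gamma-1)/2}$.

With $F_0=k^{-1}\sup_{[t_0,t]}f$, the maximum principle gives

$$u(x,\tau)\le F_0\,(s(t)-x)+A\,V(s(t)-x,\tau-t_0)\qquad(0\le x\le s(\tau),\ t_0<\tau\le t).$$

Both sides vanish at $(s(t),t)$. Hence

$$\dot s(t)\le\beta\big(F_0+C_\gamma A\,(t-t_0)^{(\gamma-1)/2}\big).\tag{A3}$$

For $t\le1$, take $t_0=0$, $\gamma=\frac12$ and $A=\|u_0'\|_{L^2}$. For $t>1$, take $t_0=t-1$, $\gamma=0$ and $A=\|u(t-1)\|_\infty$. This gives $\dot s(t)\le CN(1+t^{-1/4})\vartheta_\sigma(t)$.

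Differentiate (A2) in $x$, with $t_0=\max\{0,t-1\}$. The integral $\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}d\tau$ is a finite constant, so $\|u_x(t)\|_{L^2}\le CN\vartheta_\sigma(t)$. Together with (A1), this proves (6).

**Step 3: general data.** Replace $f$ by its averages over consecutive intervals of length $1/n$. Smooth $u_0$ by the Neumann–Dirichlet heat flow on $(0,s_0)$ for time $1/n$, and rescale it to preserve its integral. These data converge in $L^1$ and $H^1$ respectively. For large $n$ they satisfy the hypotheses with $2F$ and $2H$.

By (A3) with $\gamma=1$ and $t_0=0$, the interfaces $s_n$ are uniformly Lipschitz. The functions $u_n(t)$ are bounded in $H^1(0,s_r)$, and by (3) each Fourier coefficient is Lipschitz in time, uniformly in $n$. By the Arzelà–Ascoli theorem, a subsequence of $(u_n,s_n)$ converges locally uniformly. The limit satisfies the integrated form of (3), and it satisfies (6) by lower semicontinuity.

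**Step 4: uniqueness.** We use the standard enthalpy argument. For two valid solutions, let $v$ be the difference of the temperatures and $\eta$ the difference of the enthalpies $u/\alpha+\mathbf 1_{\{x<s\}}/\beta$. Then $\eta v\ge v^2/\alpha$.

By (3), the cosine transforms satisfy $\partial_t\hat\eta=-\kappa^2\hat v$. Hence $\int_0^t\hat\eta\hat v\,d\tau=-\hat\eta(t)^2/(2\kappa^2)\le0$. Integrating in $\kappa$ and applying Plancherel's theorem gives $\iint\eta v\le0$. So $v=0$, and then $\eta=0$.

**Step 5: lower bound.** Let $t_0<t$ with $s(t)\le3s(t_0)$, and take $\kappa=\pi/(2s(t_0))$. Then $\cos\kappa s\le0$ on $[t_0,t]$, so (3) gives

$$e^{\alpha\kappa^2t}U_\kappa(t)\ge e^{\alpha\kappa^2t_0}U_\kappa(t_0)+\frac\alpha k\int_{t_0}^te^{\alpha\kappa^2\tau}f(\tau)\,d\tau.$$

The right side is positive if $u(t_0)\not\equiv0$ or $\int_{t_0}^tf>0$. When $E(0)>0$, repeated use of this fact shows that $u(t_0)\not\equiv0$ for all large $t_0$. For large $t_0$ the inequality holds for every $t>t_0$, so $\liminf t^{-1}\ln\|u(t)\|_{L^2}\ge-\alpha\kappa^2$. As $t_0\to\infty$, we have $\alpha\kappa^2\to\lambda$. ∎

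## References

1. S. Koga, D. Bresch-Pietri, M. Krstic. Delay compensated control of the Stefan problem and robustness to delay mismatch. *Int. J. Robust Nonlinear Control* 30 (2020). Statements are cited from arXiv:1901.09809.
2. B. Petrus, J. Bentsman, B. G. Thomas. Enthalpy-based feedback control algorithms for the Stefan problem. *IEEE Conf. Decision and Control*, 2012.
3. S. Koga, M. Diagne, M. Krstic. Control and state estimation of the one-phase Stefan problem via backstepping design. arXiv:1703.05814.
4. S. Koga, I. Karafyllis, M. Krstic. Sampled-data control of the Stefan system. arXiv:1906.01434.
5. S. Koga, M. Krstic. Safe PDE backstepping QP control with high relative degree CBFs: Stefan model with actuator dynamics. arXiv:2111.01187.
6. M. L. Galvão, T. R. Oliveira, M. Krstic. Extremum seeking for Stefan PDE with moving boundary. arXiv:2311.06680.
7. S. Koga, M. Krstic. Safe trajectory tracking of the Stefan problem with second-order moving boundary dynamics. arXiv:2605.25084.
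8. N. Bekiaris-Liberis, M. Krstic. Robustness of nonlinear predictor feedback laws to time- and state-dependent delay perturbations. arXiv:1209.1729.
9. I. Karafyllis, M. Krstic. Delay-robustness of linear predictor feedback without restriction on delay rate. *Automatica* 49 (2013).
10. A. K. Kiss, E. Daş, T. G. Molnar, A. D. Ames. Integral control barrier functions with input delay: prediction, feasibility, and robustness. arXiv:2603.24566.
11. S. Mascolo. Congestion control in high-speed communication networks using the Smith principle. *Automatica* 35 (1999), 1921–1935.
12. I. Győri, G. Ladas. *Oscillation Theory of Delay Differential Equations.* Clarendon Press, 1991.
13. R. P. Agarwal, L. Berezansky, E. Braverman, A. Domoshnitsky. *Nonoscillation Theory of Functional Differential Equations with Applications.* Springer, 2012.
14. V. V. Malygina, K. M. Chudinov. Stability of solutions to differential equations with several variable delays, I–III. *Russian Mathematics* 57 (2013).
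15. J. K. Hale, S. M. Verduyn Lunel. *Introduction to Functional Differential Equations.* Springer, 1993.
16. D. V. Widder. *The Laplace Transform.* Princeton University Press, 1941.
17. J. R. Cannon, M. Primicerio. Remarks on the one-phase Stefan problem for the heat equation with the flux prescribed on the fixed boundary. *J. Math. Anal. Appl.* 35 (1971), 361–373.
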